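# Sharp tail asymptotics for the interference in the Ginibre network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torrisi and Leonardi found the leading term of the log-tail of the interference in a β-Ginibre network on a bounded region, for bounded or Weibull superexponential fading. We strengthen their theorems in three ways, each of which also covers the whole plane. We determine the log-tail with a polynomially small relative error. For Weibull fading we determine the probability itself up to a factor $1+o(1)$. Finally, we let β depend on the level, which locates the passage from Poisson to Ginibre behaviour and reveals a third phase between them.

## 1. Introduction

### The model

The β-Ginibre process, $0<\beta\le1$, is obtained from the Ginibre process by keeping each point independently with probability β and scaling by $\sqrt\beta$. We put the receiver at $0\in\mathbb C$ and its transmitter at $w$. The interferers $\{X_i\}$ follow the reduced Palm law at $w$, and the interference is
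$$J=\sum_i Z_i\,\ell(X_i).$$
The fading variables $Z_i\ge0$ are i.i.d. copies of $Z$, independent of the points. The attenuation $\ell$ is measurable, with $0\le \ell(z)\le\min\{1,C|z|^{-\alpha}\}$ for some $\alpha>2$. The main example is
$$\ell_\Lambda(z)=\min\{1,(R/|z|)^\alpha\}\,1_\Lambda(z).$$
After a translation, the variable $I_\Lambda$ of [TL] is $R^{-\alpha}J$ with $\ell=\ell_\Lambda$. The two main fading classes of [TL] are:

* **(B)** $Z$ is bounded; we normalise $\operatorname{ess\,sup}Z=1$.
* **(W)** $-\log\mathbb P(Z>z)\sim V(z):=cz^\gamma$, with $c>0$ and $\gamma>1$.

Let $B_r$ be the closed disc of radius $r$ about $0$, and put
$$p=\frac\alpha2,\quad q=\frac\gamma{\gamma-1},\quad M(\theta)=\mathbb Ee^{\theta Z},\quad \psi=\log M,\quad \psi^*(z)=\sup_{\theta\ge0}(\theta z-\psi(\theta)).$$
Under (B), $\psi(\theta)\sim\theta$. Under (W), $\psi(V'(z))\sim(\gamma-1)V(z)$, so $\psi(\theta)\sim\text{const}\cdot\theta^q$ [GT, Lemma 8].

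### Previous results

Fix β, and let Λ be bounded with $0$ in its interior. The large deviation principles of Torrisi and Leonardi [TL, Theorems 5.1 and 6.1] amount to
$$-\log\mathbb P(J\ge t)\sim\begin{cases}\frac12t^2\log t&\text{under (B)},\\[2pt] C_\gamma\, t^{\frac{2\gamma}{\gamma+1}}(\log t)^{\frac{\gamma-1}{\gamma+1}}&\text{under (W)},\end{cases}\tag{1}$$
where $C_\gamma=\frac12q^{\frac{\gamma-1}{\gamma+1}}(c(\gamma+1))^{\frac2{\gamma+1}}$. For Poisson nodes, the weak limit as $\beta\to0$, Ganesh and Torrisi [GT] proved
$$-\log\mathbb P(J\ge t)\sim\begin{cases}t\log t&\text{under (B)},\\ q\,(c(\gamma-1))^{1/\gamma}\,t(\log t)^{1/q}&\text{under (W)}.\end{cases}\tag{2}$$

To our knowledge, (1) is the best known result on this tail. It rests on Krishnapur's overcrowding estimate [Kr]. Later work treats the mean and variance of the interference [DZH] and large signal-to-interference ratios [MS]. Precise deviations are known for unmarked counts, in growing discs [FL] and in the finite ensemble [Ko].

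### New results

For $\rho>0$ put $n_0=e\rho^2/\beta$ and, for real $n$,
$$A_\rho(n)=\frac{n^2}2\log\frac{\beta n}{\rho^2}-\frac34n^2,\qquad \mathcal E_\rho(t)=\min_{n\ge n_0}\{A_\rho(n)+n\psi^*(t/n)\}.$$
Let $\nu=\nu(t)$ be the minimiser. We write cap for logarithmic capacity.

**Theorem A.** Fix β and $w$. Assume that $\mathbb P(Z>0)>0$, that ψ is finite, and that $\psi(2\theta)=O(\psi(\theta))$ as $\theta\to\infty$. (Both (B) and (W) imply this.) Then $\nu\to\infty$ and $\mathcal E_\rho(t)\asymp\nu^2\log\nu$ as $t\to\infty$. Moreover:

(a) If $\ell=\ell_\Lambda$ for a measurable $\Lambda\supseteq B_R$, bounded or not, then
$$-\log\mathbb P(J\ge t)=\mathcal E_R(t)+O(\nu\log\nu).$$

(b) Let $0\in U\subset K$, with $U$ open, $K$ compact and $\operatorname{cap}U=\operatorname{cap}K=\rho$. Suppose that $\ell=1$ on $U$ and that $\sup\{\ell(z):\operatorname{dist}(z,K)>\delta\}<1$ for every $\delta>0$. Then
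$$-\log\mathbb P(J\ge t)=\mathcal E_\rho(t)+o(\nu^2).$$

Part (b) covers a receiver near the edge of the network. For example, it applies to $\ell_\Lambda$ for any convex neighbourhood Λ of $0$, with $K=\overline\Lambda\cap B_R$.

**Corollary.** (i) Under (B), if $\mathbb P(Z\ge1-\varepsilon)\ge\varepsilon^C$ for small ε, then $\nu\sim t$ and
$$\mathcal E_\rho(t)=\tfrac12t^2\log t+\Big(\tfrac12\log\frac\beta{\rho^2}-\tfrac34\Big)t^2+O(t\log t).$$

(ii) Suppose $-\log\mathbb P(Z>z)=V(z)+O(\log z)$. Define $\bar\nu>n_0$ by
$$\bar\nu^{\gamma+1}\log(\bar\nu/n_0)=c(\gamma-1)t^\gamma.\tag{3}$$
Then $\nu=\bar\nu+O(\sqrt{\bar\nu\log\bar\nu})$ and
$$\mathcal E_\rho(t)=\bar\nu^2\Big(\frac{\gamma+1}{2(\gamma-1)}\log\frac{\bar\nu}{n_0}-\frac14\Big)+O(\bar\nu\log\bar\nu).$$

Thus β and the geometry, both invisible in (1), enter at second order.

The error in Theorem A(a) cannot be improved in general. If $Z\equiv1$ and $\Lambda=B_R$, then $-\log\mathbb P(J\ge t)$ changes only at integers, and it rises by order $m^2\log m$ on $[m,2m]$. It therefore has jumps of order at least $t\log t$, so no continuous function approximates it to within $o(t\log t)$.

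For the next theorem let $\Gamma_k$, $k\ge1$, be independent Gamma$(k,1)$ variables, and put
$$a=\frac{R^2}\beta,\qquad\lambda_k=\beta\,\mathbb P(\Gamma_k\le a),\qquad \omega_j=e^{-|w|^2/\beta}\frac{(|w|^2/\beta)^{j-1}}{(j-1)!}.$$

**Theorem B (exact asymptotics).** Fix β and $w$, and let $\mathbb P(Z>z)=e^{-cz^\gamma}$ with $\gamma>1$. Let $\ell=\ell_\Lambda$, where Λ is either $\mathbb C$ or a bounded neighbourhood of $B_R$. Define $\bar\nu$ by (3) with $\rho=R$, and put $V_n=V(t/n)$. Then
$$\mathbb P(J\ge t)\sim\sum_{n\in\mathbb N,\ |n-\bar\nu|\le\bar\nu^{2/3}}Q_n\,G_n\,L_n\,F_n,$$
where
$$Q_n=\sum_{j=1}^{n+1}\frac{\omega_j}{\lambda_j}\prod_{k=1}^{n+1}\lambda_k,\qquad G_n=\frac{(2\pi qV_n)^{(n-1)/2}}{\sqrt n}e^{-nV_n},\qquad L_n=\prod_{k=1}^n\Big(1-\frac k{p\gamma V_n}\Big)^{-1}.$$
For bounded Λ, $F_n=1$. For $\Lambda=\mathbb C$,
$$\log F_n=\int_n^\infty\log\Big(1-\beta+\beta M\big(V'(t/n)(a/s)^p\big)\Big)\,ds.$$
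In particular, the ratio of the tail for $\mathbb C$ to the tail for bounded Λ tends to $1$ if $\alpha>4-2/\gamma$, and to $\infty$ otherwise.

**Theorem C (varying β).** Let $\ell$ be continuous at $0$ with $\ell(0)=1$. Let $t\to\infty$, with $\beta=\beta(t)\in(0,1]$.

(i) If $\beta t\to0$ under (B), or $\beta t/(\log t)^{1/\gamma}\to0$ under (W), then the Poisson formula (2) holds.

(ii) Assume (W), and let $\ell$ be continuous almost everywhere. If $\beta t/(\log t)^{1/\gamma}\to\infty$ and $\beta^{1+1/\gamma}t\to0$, then
$$-\log\mathbb P(J\ge t)\sim c\,(\beta/m_\ell)^{\gamma-1}t^\gamma,\qquad m_\ell=\frac1\pi\int_{\mathbb C}\ell^q.$$

(iii) If $\beta t\to\infty$ under (B), then (1) holds with $\log t$ replaced by $\log(\beta t)$. If $\beta^{1+1/\gamma}t\to\infty$ under (W), then (1) holds with $\log t$ replaced by $\log(\beta^{1+1/\gamma}t)$.

This explains the discontinuity at $\beta=0$ pointed out in [TL]. We do not treat the boundaries between the phases.

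The case of constant β in (iii) contains (1), and our proofs do not use (1). This independence matters: Step 4 of the proof of Lemma 6.2 in the preprint of [TL] treats the log-Laplace transform as negligible, whereas it has the same order as the speed.

Below, $C$ and $c'$ denote positive constants that may change from line to line.

## 2. Preliminaries

Let $P$ be the orthogonal projection of $L^2(\mathbb C)$ onto the closed span of the orthonormal functions $e_k(z)\propto z^{k-1}e^{-|z|^2/2\beta}$, $k\ge1$. Its kernel is
$$P(z,z')=(\pi\beta)^{-1}\exp\big((z\overline{z'}-|z|^2/2-|z'|^2/2)/\beta\big).$$
The unit vectors $v_z=\sqrt{\pi\beta}\,P(\cdot,z)$ satisfy $|v_z(z')|^2=(\pi\beta)^{-1}e^{-|z'-z|^2/\beta}$ and $|\langle v_w,e_j\rangle|^2=\omega_j$. The β-Ginibre process is determinantal with kernel $\beta P$. By [ST], its reduced Palm version at $w$ is determinantal with kernel $\beta(P-v_w\otimes v_w)$.

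For bounded integrable $f$, let $T_f=\beta PfP$, and write $T_E=T_{1_E}$. The trace of $T_f$ is $\pi^{-1}\int f$. If $f(z)=F(|z|^2/\beta)$, then $T_f$ is diagonal in $(e_k)$, with entries $\beta\,\mathbb EF(\Gamma_k)$. For a general radius $r$ we again write $a=r^2/\beta$. The eigenvalues of $T_{B_r}$ are then
$$\lambda_k=\beta\,\mathbb P(\Gamma_k\le a)=\beta e^{-a}\sum_{i\ge k}a^i/i!.\tag{4}$$
We also use that $\mathbb P(\Gamma_k\le s)\le s^k/k!$ and that the densities of the $\Gamma_k$ sum to $1$ on $(0,\infty)$.

Given $\theta>0$, we always write
$$H=\psi(\theta),\qquad f_\theta=M(\theta\ell)-1,\qquad\Phi(\theta)=\log\det(1+T_{f_\theta}).$$
By convexity, $M(\theta u)\le e^{Hu}$ for $0\le u\le1$.

**Lemma 1.** (a) $\Phi(\theta)-H\le\log\mathbb Ee^{\theta J}\le\Phi(\theta)$.

(b) The set $\{|X_i|^2/\beta\}$ has the law of $\{\Gamma_k:\chi_k=1,\ k\ne\kappa\}$. Here the $\chi_k$ are Bernoulli(β), $\mathbb P(\kappa=j)=\omega_j$, and all these variables are independent.

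(c) Let $N(E)$ be the number of $X_i$ in a bounded set $E$. Let $N^\circ(E)$ be a sum of independent Bernoulli variables whose means are the eigenvalues of $T_E$. Then $\mathbb P(N(E)\ge m)\ge\mathbb P(N^\circ(E)\ge m+1)$.

Part (b) is a Palm version of Kostlan's theorem; for $w=0$ see [Go].

*Proof.* Let $f$ be bounded and integrable with $\inf f>-1$. The Fredholm formula for a determinantal process and the rank-one determinant identity give
$$\mathbb E\prod_i(1+f(X_i))=\det\big(1+T_f(1-v_w\otimes v_w)\big)=\det(1+T_f)\,\langle(1+T_f)^{-1}v_w,v_w\rangle.$$
Since $1\le 1+T_{f_\theta}\le e^H$, this proves (a). For radial $f$ the right side is $\sum_j\omega_j\prod_{k\ne j}(1+\beta\mathbb EF(\Gamma_k))$, which proves (b).

The count of a determinantal process in $E$ is a sum of independent Bernoulli variables whose means are the eigenvalues of the restricted kernel [HKPV, Theorem 4.5.3]. By rank-one interlacing, the $k$th Palm eigenvalue is at least the $(k+1)$th eigenvalue of $T_E$. This proves (c). ∎

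Let $D_m(E)$ be the $m$th elementary symmetric function of the eigenvalues of $T_E$. For bounded $E$ these eigenvalues are summable and less than $1$, so $\mathbb P(N^\circ(E)=0)>0$. We have
$$\det(1+xT_E)=\sum_{m\ge0}x^mD_m(E),\qquad\mathbb P(N(E)\ge m)\ge\mathbb P(N^\circ(E)=0)\,D_{m+1}(E).\tag{5}$$

The link between these eigenvalues and capacity is due to Filonov and Pushnitski [FP]. We prove the form we need.

**Lemma 2.** Fix β. As $m\to\infty$,
$$\log D_m(B_R)=-A_R(m)+O(m\log m).$$
If $\operatorname{cap}E=\rho>0$, then $\log D_m(E)\le-A_\rho(m)+o(m^2)$ for compact $E$, and the reverse inequality holds for bounded open $E$.

*Proof.* We have $D_m(E)=\frac1{m!}\int_{E^m}\det(\beta P(z_i,z_j))$. With $\Delta=\prod_{i<j}(z_i-z_j)$,
$$\frac{|\Delta|^2}{\prod_{k<m}k!}\le\det(e^{z_i\bar z_j})\le\frac{|\Delta|^2}{\prod_{k<m}k!}\,e^{\sum|z_i|^2}.$$
The first inequality is the Cauchy–Binet formula with one term kept. For the second, the Harish-Chandra–Itzykson–Zuber formula [IZ] says that the determinant equals the left side times the Haar average of $\exp\operatorname{tr}(D\Omega D^*\Omega^*)$ over unitary Ω, where $D=\operatorname{diag}(z_i)$. This trace has modulus at most $\sum|z_i|^2$. Scaling and Stirling's formula now give
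$$\log D_m(E)=\log\int_{E^m}|\Delta|^2-\frac{m^2}2\log(\beta m)+\frac34m^2+O(m\log m).$$

For $B_R$ the integral equals $\pi^mR^{m(m+1)}$, by orthogonality of the monomials. For compact $E$, use the Fekete–Szegő theorem $\max_{E^m}|\Delta|^{2/(m(m-1))}\to\rho$ [Ra].

For open $E$, take a compact subset of capacity $\rho'$ close to ρ and mollify its equilibrium measure radially. This gives a bounded probability density $h$ on $E$. By subharmonicity, $\iint\log|z-z'|\,h(z)h(z')\ge\log\rho'$. Jensen's inequality then gives $\int_{E^m}|\Delta|^2\ge\|h\|_\infty^{-m}\rho'^{\,m(m-1)}$. ∎

The next lemma controls the nodes outside the set where $\ell$ is maximal.

**Lemma 3.** Fix β and $a>0$. Let $g:(0,\infty)\to[0,1]$ be measurable, with $g(s)\le Cs^{-p}$ and $g(ae^u)\le1-c'\min(u,1)$ for $u>0$. There are $\eta,c_1>0$ such that the following hold for large $H$, with $k_H=\lfloor(1+\eta)H/\log H\rfloor$ and $s_H=2H^{1/p}$.

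(a) $ku-H(1-g(ae^u))\le-c_1H\min(u,1)$ for $k\le k_H$ and $0<u\le\log(s_H/a)$.

(b) $\beta\,\mathbb E[e^{Hg(\Gamma_k)};\,a<\Gamma_k\le s_H]\le\lambda_ke^H$ for $k\le k_H$.

(c) $\sum_{k>k_H}\mathbb E[e^{Hg(\Gamma_k)};\,\Gamma_k\le s_H]\le e^{-c_1H}$.

*Proof.* Since $p>1$, we can choose η with $(1+\eta)/p<1-3\eta$. Choose $u_0\ge1$ such that $g(ae^u)\le\eta$ for $u\ge u_0$.

For $u\le u_0$, (a) holds because $k_H=o(H)$. For $u>u_0$, we have $ku\le(1-2\eta)H$ and $H(1-g)\ge(1-\eta)H$, so (a) holds again.

Substituting $s=ae^u$ and using (a) and (4), the left side of (b) is at most $C(k/H)\lambda_ke^H$. This proves (b).

The $k$th term in (c) is at most
$$e^H(ae^{u_0})^k/k!+e^{\eta H}s_H^k/k!.$$
Since $\log k_H!=(1+\eta+o(1))H$, both summands are at most $e^{-\eta H/2}$ at $k=k_H$. From there on they decrease with ratio at most $1/2$, because $s_H=o(k_H)$. ∎

## 3. Proof of Theorem A and the Corollary

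Write $A=A_\rho$, with $\rho=R$ in case (a). Then $A'(n)=n\log(n/n_0)$, and $A''\ge1$ on $[n_0,\infty)$.

**The saddle point.** For $\theta>0$ define $\nu>n_0$ by $A'(\nu)=H$. The product $\nu\psi'(\theta)$ increases continuously to infinity with θ. So for large $t$ there is a unique θ with
$$A'(\nu)=H,\qquad\nu\psi'(\theta)=t.$$
For every $n\ge n_0$,
$$A(n)+n\psi^*(t/n)\ge A(n)+\theta t-nH\ge A(\nu)+\theta t-\nu H,$$
with equality throughout exactly when $n=\nu$. Thus ν is the minimiser, $\nu\to\infty$, and
$$\mathcal E_\rho(t)=A(\nu)+\theta t-\nu H,\qquad H\sim\nu\log\nu.\tag{6}$$
Convexity and the doubling hypothesis give
$$H\le\theta\psi'(\theta)\le\psi(2\theta)-H\le CH.\tag{7}$$
Hence $\mathcal E_\rho(t)\asymp\nu^2\log\nu$.

**Upper bound.** In case (a), put $K'=B_R$, $r=R$ and $g(s)=\min\{1,(a/s)^p\}$.

In case (b), fix $\varepsilon>0$. Let $K'$ be a closed δ-neighbourhood of $K$ with $\operatorname{cap}K'<\rho e^\varepsilon$. Choose $B_r\subset U$, and put $g(s)=\min\{\sup_{\mathbb C\setminus K'}\ell,\ Cs^{-p}\}$.

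In both cases Lemma 3 applies with $a=r^2/\beta$. Writing $s=|z|^2/\beta$, we have $\ell(z)\le g(s)$ outside $K'$, and so
$$f_\theta\le e^H1_{K'}+e^{Hg(s)}1_{\{a<s\le s_H\}}+CHs^{-p}1_{\{s>s_H\}}.$$
The operator of the middle term is diagonal. By Lemma 3(b) and (c), it is at most $e^HT_{B_r}$ plus a positive operator of trace at most $1$. The operator of the last term has trace $O(H^{1/p})$. Since $T_{B_r}\le T_{K'}$, and $\log\det(1+T+T')\le\log\det(1+T)+\operatorname{tr}T'$ for positive operators,
$$\Phi(\theta)\le\log\det(1+2e^HT_{K'})+O(H^{1/p}).$$

Expand this determinant by (5) and apply Lemma 2. For $m>4\nu$ we have $mH\le(\frac14+o(1))m^2\log m$, whereas $A(m)\sim\frac12m^2\log m$. These terms therefore sum to $o(1)$. Bounding each of the remaining terms gives, for all large $H$,
$$\log\det(1+2e^HT_{K'})\le\max_{n\ge n_0}\{nH-A(n)\}+O(H)\tag{8}$$
in case (a). In case (b), the same holds with an additional term $16\varepsilon\nu^2$.

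The maximum equals $\nu H-A(\nu)$. Since $\mathbb P(J\ge t)\le e^{\Phi(\theta)-\theta t}$ and ε is arbitrary, (6) gives both upper bounds.

**Lower bound.** Put $z=t/\nu$ and $m=\lceil\nu\rceil+3$. In case (a) let $U=B_R$. By independence of the marks,
$$\mathbb P(J\ge t)\ge\mathbb P(N(U)\ge m)\,\mathbb P(Z_1+\dots+Z_m\ge t).$$
By (5) and Lemma 2, the logarithm of the first factor is at least $-A(\nu)$, up to the permitted error. It remains to prove
$$\log\mathbb P(Z_1+\dots+Z_m\ge t)\ge\nu H-\theta t-O(\nu\log\nu).\tag{9}$$

Let $\mathbb Q$ tilt each $Z_i$ by $e^{\theta Z_i-H}$, so that each has mean $z$. By (7), for a large constant $C_1$,
$$\mathbb E_{\mathbb Q}[Z;Z>C_1z]\le\frac2\theta\, e^{-C_1\theta z/2+\psi(2\theta)-H}\le\frac z{2\nu}.$$
Since the mean is $z$, the interval $I_+=[z(1-1/\nu),C_1z]$ must have $\mathbb Q$-probability at least $1/(2C_1\nu)$. By Markov's inequality, so does $I_-=[0,z(1+1/\nu)]$.

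Put $Y_i=Z_1+\dots+Z_i-iz$. For $0\le i<m$, require $Z_{i+1}\in I_+$ if $Y_i<0$, and $Z_{i+1}\in I_-$ otherwise. This event has $\mathbb Q$-probability at least $(2C_1\nu)^{-m}$. On it, induction gives
$$-z(1+i/\nu)\le Y_i\le z(C_1+i/\nu),$$
and hence $t\le Z_1+\dots+Z_m\le t+Cz$. Undoing the tilt, the probability in (9) is at least $e^{mH-\theta t-C\theta z}(2C_1\nu)^{-m}$. By (7), this proves (9). ∎

**Proof of the Corollary.** Markov's inequality gives $\psi^*(z)\le-\log\mathbb P(Z\ge z)$.

(i) Since $\psi^*=\infty$ on $(1,\infty)$, we have $\mathcal E_\rho(t)\ge A(t)$. The choice $n=t+1$ gives $\mathcal E_\rho(t)\le A(t)+O(t\log t)$. Also $t/\nu=\psi'(\theta)\to1$.

(ii) The identity $M(\theta)=1+\theta\int_0^\infty e^{\theta u}\mathbb P(Z>u)\,du$ gives $M(V'(z))\le z^Ce^{(\gamma-1)V(z)}$ for large $z$. Hence $\psi^*(z)=V(z)+O(\log(2+z))$.

The function $G(n)=A(n)+nV(t/n)$ has $G''\ge1$. Its minimum is at $\bar\nu$ and equals the stated main term. Since $\log t\asymp\log\bar\nu$, testing $n=\bar\nu$ gives $\mathcal E_\rho(t)\le G(\bar\nu)+O(\bar\nu\log\bar\nu)$. In particular $\nu=O(\bar\nu)$. Therefore
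$$\mathcal E_\rho(t)=G(\nu)+O(\bar\nu\log\bar\nu)\ge G(\bar\nu)+\tfrac12(\nu-\bar\nu)^2-O(\bar\nu\log\bar\nu).$$
Both assertions follow. ∎

## 4. Proof of Theorem B

We fix the number of nearby nodes and then tilt, in the manner of Bahadur and Rao, with a separate parameter for each value of this number. For fixed $n$, the factor $G_n$ is Rootzén's asymptotic formula for the tail of a sum of $n$ Weibull variables; see [AHLT].

We use three standard facts about log-concave laws on $\mathbb R$ ([LV, §5], [CS, Proposition 2]):

* They are preserved by independent sums and by weak limits.
* If the standard deviation is $s>0$, the density is at most $C/s$ and the third absolute central moment is at most $Cs^3$.
* If they converge weakly to a normal law, their densities converge uniformly.

The claimed formula is the same for all bounded Λ. By monotonicity, we may therefore assume that Λ is a disc about $0$ or the plane. Thus $\ell(z)=g(|z|^2/\beta)$, where
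$$g(s)=\min\{1,(a/s)^p\}1_{\{s\le a_1\}},\qquad a<a_1\le\infty.$$
By Lemma 1(b), we may write $J=\sum_kg_kZ_k$ with $g_k=\chi_k1_{\{k\ne\kappa\}}g(\Gamma_k)$. Define the set of nearby indices by
$$S=\{k\ne\kappa:\chi_k=1,\ \Gamma_k\le s_*\},\qquad s_*=\min\{a_1,(\bar\nu\log\bar\nu)^{1/p}\}.$$
Steps 1–4 prove that
$$\mathbb P(J\ge t,\ |S|=n)\sim Q_nG_nL_nF_n.\tag{10}$$
All estimates in these steps are uniform for $|n-\bar\nu|\le\bar\nu^{2/3}$.

**Step 1: the tilt.** If $\theta=V'(\zeta)$, then
$$M(\theta)=\gamma V(\zeta)\int_0^\infty u^{\gamma-1}e^{V(\zeta)(\gamma u-u^\gamma)}du.$$
Laplace's method at $u=1$ gives
$$M(\theta)=\sqrt{2\pi qV(\zeta)}\,e^{(\gamma-1)V(\zeta)}\big(1+O(1/H)\big),\quad\psi'(\theta)=\zeta\big(1+O(1/H)\big),\quad\theta^2\psi''(\theta)\sim qV(\zeta).\tag{11}$$
Choose θ with $n\psi'(\theta)=t$, and put $\sigma^2=n\psi''(\theta)$ and $b=p\theta\psi'(\theta)$. By (3) and (11),
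$$H\sim n\log n,\qquad\theta\asymp H^{1/q}=o(n),\qquad b=p\gamma V_n+O(1),\qquad\theta\sigma\asymp\sqrt{nH},\qquad\sigma\to\infty.$$
Taylor's formula gives
$$\theta t/n-(\gamma-1)V(\zeta)=V(\zeta)+V'(\zeta)(t/n-\zeta)=V_n+O(1/H).$$
Since $n/H\to0$, it follows that
$$\frac{e^{nH-\theta t}}{\theta\sigma\sqrt{2\pi}}\sim G_n.\tag{12}$$
In the notation of Lemma 3, $k_H\sim(1+\eta)n$ and $s_*\le s_H$.

**Step 2: single-index weights.** Put
$$x_k=\beta\,\mathbb E[M(\theta g(\Gamma_k));\Gamma_k\le s_*],\qquad y_k=1-\beta+\beta\,\mathbb E[M(\theta g(\Gamma_k));\Gamma_k>s_*].$$
Substituting $s=ae^u$,
$$x_k=\lambda_ke^H+\frac{\beta e^{-a}a^k}{(k-1)!}\,e^H\int_0^{\log(s_*/a)}e^{ku-a(e^u-1)+\psi(\theta e^{-pu})-H}\,du.\tag{13}$$
Let $k\le k_H$. By (11), the integrand is $e^{-(b-k)u}(1+O(u+Hu^2))$ for $u\le H^{-2/3}$. By Lemma 3(a), it is at most $e^{-c_1H\min(u,1)}$ throughout. So the integral is $(b-k)^{-1}(1+O(1/H))$. By (4), its prefactor is $(k+O(1))\lambda_ke^H$. Together with Lemma 3(c), this gives
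$$x_k=\frac{\lambda_ke^H}{1-k/b}\big(1+O(1/H)\big)\quad(k\le k_H),\qquad\sum_{k>k_H}x_k\le e^{-c_1H}.\tag{14}$$

For $s>s_*$ we have $Hg(s)\le C$. Hence $0<y_k\le C$ for all $k$. We claim that
$$\sup_{k>n}|y_k-1|\to0,\qquad\prod_{k>n+1}y_k\sim F_n.\tag{15}$$
If $a_1<\infty$, then $y_k=1-\beta\mathbb P(\Gamma_k\le a_1)$ for large $t$, and (15) is clear.

If $a_1=\infty$, put $\varphi(s)=\beta(M(\theta(a/s)^p)-1)$. For $s\ge n/2$ we have $\varphi(s)=O(\theta s^{-p})$ and $\varphi''(s)=O(\theta s^{-p-2})$. The variable $\Gamma_k$ has mean and variance $k$, and $\mathbb P(\Gamma_k\le k/2)\le e^{-c'k}$. So for $k>n$,
$$y_k=1+\varphi(k)+O(\theta k^{-p-1}+e^{-c'k}).$$
These errors sum to $o(1)$. Replacing $\sum_{k>n+1}\log(1+\varphi(k))$ by $\int_n^\infty\log(1+\varphi)$ costs $O(\varphi(n))=o(1)$. Replacing θ by $V'(t/n)=\theta(1+O(1/H))$ costs $O(\theta n^{1-p}/H)=o(1)$. This proves (15).

**Step 3: the set $S$ under the tilt.** Let $\mathbb Q$ have density proportional to $e^{\theta J}1_{\{|S|=n\}}$. Given $\kappa=j$, the $\mathbb Q$-probability of an $n$-set not containing $j$ is proportional to the product of $r_k=x_k/y_k$ over its elements. Exchanging two indices $i,k\neq j$ therefore gives
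$$\mathbb Q(k\in S,\ i\notin S\mid\kappa=j)\le r_k/r_i.$$
For $k\le k_H$, (14) gives $x_k\asymp e^Ha^k/k!$. So for $m\in\{n,n+1\}$ we have $x_m=e^{o(H)}$ and
$$\sum_{i\le m}\frac1{r_i}\le\frac C{x_m},\qquad\sum_{k>m}r_k\le\frac{Cx_m}n.$$
Let $S_j$ consist of the first $n$ positive integers other than $j$. If $S\ne S_j$, then $S$ misses an element of $S_j$ and contains an element outside it. Union bounds give, uniformly in $j$,
$$\mathbb Q(S\ne S_j\mid\kappa=j)=O(1/n),\qquad\mathbb Q(S\not\subset[1,k_H]\mid\kappa=j)\le e^{-c'H}.\tag{16}$$
Consequently
$$\mathbb E[e^{\theta J};|S|=n]\sim\sum_j\omega_j\prod_{k\in S_j}x_k\prod_{k\notin S_j\cup\{j\}}y_k.$$
The terms $j>n+1$ are negligible, by (15) and the bound $\sum_{j>n+1}\omega_j\le C\omega_{n+1}/n$. In the other terms insert (14) and (15). Since $n/H\to0$ and $b=p\gamma V_n+O(1)$, we obtain
$$\mathbb E[e^{\theta J};|S|=n]\sim e^{nH}Q_nL_nF_n.\tag{17}$$

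**Step 4: a local limit theorem.** By (12) and (17), formula (10) follows once we show
$$\theta\sigma\,\mathbb E_{\mathbb Q}[e^{-\theta(J-t)};J\ge t]\to(2\pi)^{-1/2}.\tag{18}$$
Let $\mathcal G$ be generated by κ and all the $\chi_k,\Gamma_k$. Under $\mathbb Q$ and given $\mathcal G$, the variables $g_kZ_k$ are independent and log-concave. Their means are $g_k\psi'(\theta g_k)$ and their variances are $g_k^2\psi''(\theta g_k)$.

*Indices in $S$.* Put $u_k=\max\{0,\log(\Gamma_k/a)\}$, so that $g_k=e^{-pu_k}$ for $k\in S$. Given κ and $S\subset[1,k_H]$, formula (13) bounds the density of $u_k$ on $(0,\infty)$ by $ke^{-c_1H\min(u,1)}$. So by (16), the event
$$\mathcal A=\Big\{S\subset[1,k_H],\ \max_{k\in S}u_k\le1\Big\}$$
has probability $1-O(e^{-c'H})$, and $\sum_{k\in S}u_k=O(n/H)$ in probability. By (11), the conditional means over $S$ then sum to
$$t+O\Big(\frac H\theta\sum_{k\in S}u_k\Big)=t+O(n/\theta)=t+o(\sigma)$$
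in probability. Also, in probability, the $n$ conditional variances are uniformly $(1+o(1))\sigma^2/n$. On $\mathcal A$ their sum is at least $c'\sigma^2$.

*Indices outside $S$.* Here $\theta g_k\le C$, so the total conditional mean and variance are at most $C\sum_{k\notin S}g_k$. On $\{S=S_\kappa\}$ the contributing indices exceed $n$. By (15), the expectation of this sum given κ and $S$ is then at most $C\sum_k\mathbb Eg(\Gamma_k)=C\int_0^\infty g<\infty$. So the sum is bounded in probability.

Since $\sigma\to\infty$, Lyapunov's theorem and the third-moment bound show that the conditional law of $(J-t)/\sigma$ tends to $N(0,1)$ in probability. By log-concavity, its density $h_{\mathcal G}$ converges uniformly, in probability. The left side of (18) equals
$$\mathbb E_{\mathbb Q}\int_0^\infty e^{-v}\,h_{\mathcal G}\big(v/(\theta\sigma)\big)\,dv.$$
The inner integral tends to $(2\pi)^{-1/2}$ in probability. It is bounded by a constant on $\mathcal A$, and by $\theta\sigma$ always. Since $\theta\sigma\,\mathbb Q(\mathcal A^c)\to0$, this proves (18).

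**Step 5: other values of $|S|$.** Now take $\theta,H,\nu$ from (6), and define $x_k,y_k$ with this θ. Lemma 3 gives $x_k\le2\lambda_ke^H$ for $k\le k_H$, and $\sum_{k>k_H}x_k\le e^{-c_1H}$. Also $\sum_k(y_k-1)_+=O(H^{1/p})$. Hence, for $h=\pm\sqrt\nu$,
$$\mathbb Ee^{\theta J+h|S|}\le\prod_k\max(1,y_k)\,(1+e^hx_k)\le e^{O(H^{1/p})}\det(1+2e^{H+h}T_{B_R}).$$
By (8) and $A''\ge1$, the logarithm of the right side is at most $\nu H-A(\nu)+h\nu+h^2/2+O(H)$. Chernoff's bound gives
$$\mathbb P\big(J\ge t,\ \big||S|-\nu\big|\ge\tfrac12\nu^{2/3}\big)\le\exp\big(-\mathcal E_R(t)-\tfrac12\nu^{7/6}+O(\nu\log\nu)\big).$$
By Theorem A(a), this is $o(\mathbb P(J\ge t))$. By the Corollary, $\nu-\bar\nu=o(\nu^{2/3})$. Summing (10) over $n$ proves the asymptotic formula.

Finally, for $\Lambda=\mathbb C$ we have $\log F_n\asymp(n\log n)^{1/q}n^{1-p}$, uniformly in the range of summation. This tends to $0$ if $p>1+1/q$, that is, if $\alpha>4-2/\gamma$. Otherwise it tends to $\infty$. ∎

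## 5. Proof of Theorem C

In this section constants do not depend on β.

**Lemma 4.** Fix $r>0$ and let $m\to\infty$. Then
$$-\log\mathbb P(N(B_r)\ge m)\le\begin{cases}(1+o(1))\,m\log m&\text{if }\beta m\to0,\\(\frac12+o(1))\,m^2\log(\beta m)&\text{if }\beta m\to\infty.\end{cases}$$

*Proof.* We use Lemma 1(c) and (4), with $a=r^2/\beta$.

Suppose $\beta m\to0$. By Markov's inequality, $\lambda_k\ge\beta/2$ for $k\le a/2$. Split these indices into $m+1$ groups, each of size at least $a/(4m)$. Independently, each group contains a success with probability at least $1-e^{-r^2/(8m)}$. This gives the first bound.

Suppose $\beta m\to\infty$. Since $\lambda_k\ge\beta e^{-a}(a/k)^k$,
$$-\log\prod_{k\le m+1}\lambda_k\le O(m/\beta)+\tfrac12(m+2)^2\log\frac{m+1}a.$$
This gives the second bound. ∎

**Lemma 5.** Let $H\to\infty$.

(a) Always $\Phi(\theta)\le Ce^H$.

(b) Assume (W), and let $\ell$ be continuous almost everywhere. If $\beta H\to0$ and $H/\log(1/\beta)\to\infty$, then $\Phi(\theta)\sim m_\ell H/\beta$.

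(c) If $\beta H\to\infty$, then $\Phi(\theta)\le(1+o(1))H^2/(2\log(\beta H))$.

*Proof.* (a) Use $\Phi(\theta)\le\operatorname{tr}T_{f_\theta}$ and $f_\theta\le e^H\ell$.

(b) We use the Berezin–Lieb inequalities
$$\frac1\pi\int\log(1+\beta f_\theta(z))\,dz\le\beta\,\Phi(\theta)\le\frac1\pi\int\log\Big(1+\beta\int f_\theta|v_z|^2\Big)dz.$$
The first is Jensen's inequality in an eigenbasis of $T_{f_\theta}$ in the range of $P$, whose squared moduli sum to $1/(\pi\beta)$. The second is Jensen's inequality applied to $\operatorname{tr}\log(1+T)=(\pi\beta)^{-1}\int\langle\log(1+T)v_z,v_z\rangle\,dz$.

Divide by $H$. Since $1+\beta f_\theta\ge\max\{1,\beta M(\theta\ell)\}$, the left integrand has lower limit at least $\ell^q$. Fatou's lemma gives the lower bound.

For every $\varepsilon>0$,
$$1+\beta\int f_\theta|v_z|^2\le M\Big(\theta\sup_{|z'-z|\le\varepsilon}\ell(z')\Big)+e^{H-\varepsilon^2/\beta}.$$
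Since $\beta H\to0$, the normalised right integrand has upper limit at most $\ell(z)^q$ at every continuity point of $\ell$. It is always at most $1$. Taking $\varepsilon=|z|/2$ shows that it is eventually at most $C|z|^{-\alpha}+e^{-|z|^2/8}$ for all $|z|\ge1$. The reverse Fatou lemma gives the upper bound.

(c) Put $Y=\beta H$, and let $\bar g(s)=\min\{1,Cs^{-p}\}$ satisfy $\ell(z)\le\bar g(|z|^2)$. Then
$$\Phi(\theta)\le\sum_k\log\mathbb Ee^{H\bar g(\beta\Gamma_k)}.$$
Fix $0<\mu<1-1/p$ and $0<\delta<1$, and choose $s_0$ with $\bar g(s_0)\le\delta$. Write $\tau=\beta k$. Splitting according to the position of $\beta\Gamma_k$ relative to $s_0$ and $\tau^{1-\mu}$,
$$\mathbb Ee^{H\bar g(\beta\Gamma_k)}\le e^{H\bar g(\tau^{1-\mu})}+e^{\delta H}\min\{1,(e\tau^{-\mu})^k\}+e^H\min\{1,(es_0/\tau)^k\}.$$
Now use $\log(x+y+y')\le\log x+\log(1+y)+\log(1+y')$ for $x\ge1$, and sum over $k$.

The first terms contribute $O(H/\beta)=O(H^2/Y)$, because $p(1-\mu)>1$.

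For the second terms, fix a small $\varepsilon>0$. The indices with $\tau\le Y^{1-\varepsilon}$ contribute $O(H^2Y^{-\varepsilon})$. With $d=\mu(1-2\varepsilon)\log Y$, the other indices contribute at most
$$\sum_{k\ge1}\log(1+e^{\delta H-kd})\le\frac1d\int_0^\infty\log(1+e^{\delta H-u})\,du=\frac{\delta^2H^2/2+O(1)}d.$$

The third terms are bounded in the same way, with δ and μ replaced by $1$. Thus
$$\Phi(\theta)\le\Big(\frac{1+\delta^2/\mu}{1-2\varepsilon}+o(1)\Big)\frac{H^2}{2\log Y}.$$
Let $\delta,\varepsilon\to0$. ∎

We now prove Theorem C. Each upper bound on the probability comes from $\mathbb P(J\ge t)\le e^{\Phi(\theta)-\theta t}$.

For the lower bounds in (i) and (iii), fix $\varepsilon>0$ and choose $r$ with $\ell\ge1-\varepsilon$ on $B_r$. Then
$$\mathbb P(J\ge t)\ge\mathbb P(N(B_r)\ge m)\ \mathbb P\Big(Z\ge\frac t{(1-\varepsilon)m}\Big)^m.\tag{19}$$
In each application we let $t\to\infty$ and then $\varepsilon\to0$.

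**Parts (i) and (iii) under (B).** Take $m=\lceil t/(1-\varepsilon)^2\rceil$. The last factor in (19) is $e^{-O(t)}$, so Lemma 4 gives both lower bounds. For the upper bounds, use Lemma 5(a) with $\theta=\log t$, and Lemma 5(c) with $\theta=t\log(\beta t)$.

**Part (i) under (W).** Define $z$ by $(\gamma-1)V(z)=\log t$, and put $n=t/z$. Then $\beta n\to0$, and the right side of (2) equals $qn\log t$. Taking $m=\lceil n\rceil$ in (19) gives
$$-\log\mathbb P(J\ge t)\le(1+o(1))(n\log n+nV(z))\sim qn\log t.$$
Conversely, take $\theta=(1-\varepsilon)V'(z)$. Then $H\le\log t$ eventually, so $\Phi(\theta)\le Ct=o(n\log t)$. Since $\theta t=(1-\varepsilon)qn\log t$, the matching bound follows.

**Part (iii) under (W).** Put $\mathcal L=\log(\beta^{1+1/\gamma}t)$, and define
$$n=\Big(\frac{c(\gamma^2-1)t^\gamma}{\gamma\mathcal L}\Big)^{1/(\gamma+1)},\qquad z=t/n.$$
Then $\log(\beta n)\sim\gamma\mathcal L/(\gamma+1)\to\infty$ and $(\gamma-1)V(z)\sim n\log(\beta n)$. Taking $m=\lceil n\rceil$ in (19) gives
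$$-\log\mathbb P(J\ge t)\le\big(q-\tfrac12+o(1)\big)n^2\log(\beta n).$$
Conversely, take $\theta=V'(z)$. Then $H\sim n\log(\beta n)$ and $\theta t\sim qn^2\log(\beta n)$. Lemma 5(c) gives $\Phi(\theta)\le(\frac12+o(1))n^2\log(\beta n)$, which yields the matching bound. Substituting the value of $n$,
$$\big(q-\tfrac12\big)n^2\log(\beta n)\sim C_\gamma\,t^{\frac{2\gamma}{\gamma+1}}\mathcal L^{\frac{\gamma-1}{\gamma+1}}.$$

**Part (ii).** Put $n=m_\ell/\beta$, $z=t/n$ and $\theta=V'(z)$. Then $H\asymp(\beta t)^\gamma$ and $\theta t\sim qnH$. The hypotheses give $\beta H\to0$, $H/\log(1/\beta)\to\infty$ and $n\to\infty$. By Lemmas 5(b) and 1(a),
$$\frac1{nH}\log\mathbb Ee^{u\theta J}\to u^q\qquad\text{for every }u>0.$$
Taking $u=1$ gives $\log\mathbb P(J\ge t)\le-(q-1+o(1))nH$.

Under the law tilted by $e^{u\theta J}$, the exponential Chebyshev inequality shows that $\theta J/(nH)\to qu^{q-1}$ in probability. For $u>1$ this limit exceeds $q$. Undoing the tilt gives
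$$\log\mathbb P(J\ge t)\ge-\big((q-1)u^q+o(1)\big)nH.$$
Let $u\downarrow1$, and note that $(q-1)nH\sim nV(z)=c(\beta/m_\ell)^{\gamma-1}t^\gamma$. ∎

## References

[AHLT] S. Asmussen, E. Hashorva, P. J. Laub, T. Taimre, *Tail asymptotics of light-tailed Weibull-like sums*, arXiv:1712.04070.

[CS] M. Cule, R. Samworth, *Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density*, Electron. J. Stat. 4 (2010).

[DZH] N. Deng, W. Zhou, M. Haenggi, *The Ginibre point process as a model for wireless networks with repulsion*, arXiv:1401.3677.

[FL] M. Fenzl, G. Lambert, *Precise deviations for disk counting statistics of invariant determinantal processes*, arXiv:2003.07776.

[FP] N. Filonov, A. Pushnitski, *Spectral asymptotics of Pauli operators and orthogonal polynomials in complex domains*, Comm. Math. Phys. 264 (2006).

[Go] A. Goldman, *The Palm measure and the Voronoi tessellation for the Ginibre process*, Ann. Appl. Probab. 20 (2010).

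[GT] A. J. Ganesh, G. L. Torrisi, *Large deviations of the interference in a wireless communication model*, IEEE Trans. Inform. Theory 54 (2008).

[HKPV] J. B. Hough, M. Krishnapur, Y. Peres, B. Virág, *Zeros of Gaussian Analytic Functions and Determinantal Point Processes*, AMS, 2009.

[IZ] C. Itzykson, J.-B. Zuber, *The planar approximation. II*, J. Math. Phys. 21 (1980).

[Ko] O. Kopelevitch, *The Ginibre ensemble conditioned on an overcrowding event*, arXiv:2511.12654.

[Kr] M. Krishnapur, *Overcrowding estimates for zeroes of planar and hyperbolic Gaussian analytic functions*, J. Stat. Phys. 124 (2006).

[LV] L. Lovász, S. Vempala, *The geometry of logconcave functions and sampling algorithms*, Random Structures Algorithms 30 (2007).

[MS] N. Miyoshi, T. Shirai, *Tail asymptotics of signal-to-interference ratio distribution in spatial cellular network models*, arXiv:1703.05024.

[Ra] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

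[ST] T. Shirai, Y. Takahashi, *Random point fields associated with certain Fredholm determinants I*, J. Funct. Anal. 205 (2003).

[TL] G. L. Torrisi, E. Leonardi, *Large deviations of the interference in the Ginibre network model*, Stochastic Systems 4 (2014), 173–205; arXiv:1304.2234.
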